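\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Non-convex Mather measures from the symmetries of the $\alpha$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symplectic homogenization extends Mather's $\alpha$ function to non-convex Hamiltonians on a cotangent bundle. Vichery proved that each subgradient of this function is the rotation vector of an invariant measure, whose action is given by Mather's formula. We give a short proof of this theorem, for time-periodic $C^2$ Hamiltonians with geometrically bounded flow and for the whole Clarke subdifferential. We differentiate three symmetries of $\alpha$, namely conjugation, translation and dilation, and apply the Hahn--Banach theorem to the resulting inequality.
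\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold, $\theta=p\,dq$ is the Liouville form of $T^*M$, and $N=T^*M\times\Sone$ with $\Sone=\R/\Z$. A Hamiltonian $H\in C^2(N)$ has vector field $X_H=(\partial_pH,-\partial_qH)$ and flow $\phi_H^t$. One-forms on $M$ are smooth, and are identified with their pull-backs to $T^*M$.

\begin{definition}
The Hamiltonian $H$ has \emph{geometrically bounded flow} if, for each closed $1$-form $\beta$, the trajectories starting at time $0$ on the graph of $\beta$ exist for all $t\geq0$ and the set
\[
K_\beta(H):=\overline{\{(\phi_H^t(x),t)\ :\ x\in\operatorname{graph}\beta,\ t\geq0\}}\subset N
\]
is compact.
\end{definition}

For a fiberwise strictly convex and superlinear Hamiltonian, Mather \cite{Mather} introduced a convex function $\alpha_H$ on $H^1(M;\R)$, whose subgradients are the rotation vectors of the action minimizing measures. Without convexity, spectral invariants replace minimization in the definition of $\alpha_H$. This was done by Viterbo \cite{Vhom} for the torus and by Monzner, Vichery and Zapolsky \cite{MVZ} for any $M$. Vichery \cite{Vichery} then showed that the link with invariant measures persists. In the statement, $\partial_c$ is the Clarke subdifferential, $\rho$ the rotation vector and $\cA$ the action.

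\begin{thmintro}[\ref{main}]
Suppose that $H\in C^2(N)$ has geometrically bounded flow. Then $\alpha_H$ is locally Lipschitz, and for every $a\in H^1(M;\R)$ and $\eta\in\partial_c\alpha_H(a)$ there is a compactly supported $\phi_H^1$-invariant probability measure $m$ with
\[
\rho(m)=\eta,\qquad \cA(m)=\alpha_H(a)-\langle\eta,a\rangle .
\]
If $H$ is autonomous, $m$ can be chosen invariant under every $\phi_H^t$.
\end{thmintro}

This contains Theorems 5.6 and 7.4 and Corollary 5.8 of \cite{Vichery}. Viterbo \cite{Vnc} gave a proof for the torus. Bisgaard \cite{Bisgaard} treated smooth autonomous Hamiltonians on more general symplectic manifolds by Floer theory. All three proofs build the measure from long trajectories selected by spectral invariants. In \cite{Vichery,Vnc} this requires generating functions depending on the class $a$, a description of the subdifferential of a minimax value, and a theorem on subdifferentials of uniform limits. One then averages along the selected trajectories.

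The proof below needs none of these steps. It rests on the observation that every function whose integral is prescribed by the theorem is the derivative of $H$ along a symmetry of $\alpha$:
\begin{center}
\begin{tabular}{lll}
symmetry & derivative of $H$ & conclusion\\ \hline
conjugation by the flow of $G$ & $\partial_tG+dG_t(X_H)$ & invariance\\
translation by a closed form $b$ & $b(X_H)$ & rotation vector\\
dilation of the fibers & $H-\theta(X_H)$ & action
\end{tabular}
\end{center}
Since $\alpha_H$ is monotone in $H$, its derivative along these deformations is a linear form bounded above by the maximum. Any Hahn--Banach extension of this form is the required measure. This is Proposition \ref{key}. From symplectic topology we use only three standard properties of one spectral invariant (Theorem \ref{spectral}).

Producing invariant measures by the Hahn--Banach theorem is an idea of Sullivan \cite{Sullivan}. In the convex theory, related duality arguments appear in the work of Ma\~n\'e \cite{Mane} and Evans--Gomes \cite{EG}, and Ishii--Mitake--Tran \cite{IMT} combine duality with a comparison principle. In symplectic topology, the closest argument is that of Polterovich \cite{Polterovich}. He finds measures with large rotation vector by reading $b(X_H)$ as a derivative of $H$ and varying $b$ in its cohomology class, and he mentions that his first proof relied on \cite{Sullivan}. Our contribution is to apply such a duality to $\alpha_H$ itself and to include the dilations. This gives the exact rotation vector and the action together.

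\section{Review of symplectic homogenization}

\subsection{Spectral invariants}

Let $\cG$ be the group of time-one maps of smooth compactly supported Hamiltonians on $T^*M$, and let $O$ be the zero section. We write $\ell\colon\cG\to\R$ for the Lagrangian spectral invariant of the fundamental class \cite{Vgf,Oh}, called $\ell_+$ in \cite{MVZ}.

\begin{thm}[{\cite[Sections 2.1 and 2.5]{MVZ}}]\label{spectral}
Let $\phi,\psi\in\cG$ and $H\in C_c^\infty(T^*M\times[0,1])$.
\begin{enumerate}
\item[(i)] $\ell(\phi\psi)\leq\ell(\phi)+\ell(\psi)$.
\item[(ii)] If $H\leq c$ on $O\times[0,1]$, then $\ell(\phi_H^1)\leq c$.
\item[(iii)] The actions $\int_\gamma(H\,dt-\theta)$ of the trajectories $\gamma\colon[0,1]\to T^*M$ with both ends on $O$ form a nowhere dense subset of $\R$, which contains $\ell(\phi_H^1)$.
\end{enumerate}
\end{thm}

For $H\in C_c^\infty(N)$ and an integer $k\geq1$, put $\ell_k(H)=\ell(\phi_H^k)/k$. If also $F\in C_c^\infty(N)$, the isotopy $(\phi_H^t)^{-1}\phi_F^t$ is generated by $(F_t-H_t)\circ\phi_H^t$. So (i) and (ii), with time rescaled by $k$, give
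\begin{equation}\label{finite}
\ell_k(F)-\ell_k(H)\leq\max_{x\in O,\ 0\leq t\leq k}(F_t-H_t)(\phi_H^t(x)).
\end{equation}
In particular $\ell_k$ is $1$-Lipschitz for the uniform norm, and extends by continuity to $C_c^2(N)$. Inequality \eqref{finite} remains true there, by $C^2$ approximation with $k$ fixed.

\subsection{Construction and properties}

The sequence $\ell_k(H)$ converges for smooth $H$ by subadditivity, hence for every $H\in C_c^2(N)$ by the Lipschitz bound. For a closed $1$-form $\beta$, let $T_\beta(q,p,t)=(q,p+\beta(q),t)$.

\begin{definition}[\cite{MVZ}]
For $H\in C_c^2(N)$, set $\alpha_H([\beta]):=\lim_{k\to\infty}\ell_k(H\circ T_\beta)$.
\end{definition}

The limit depends only on the class of $\beta$ \cite{MVZ}. The sign in $T_\beta$ is the one for which the construction recovers Mather's function.

\begin{prop}\label{properties}
Let $H,F\in C_c^2(N)$ and $a=[\beta]$.
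\begin{enumerate}
\item[(a)] $\alpha_F(a)-\alpha_H(a)\leq\max_{K_\beta(H)}(F-H)$.
\item[(b)] If $F(q,p,t)=rH\big(q,\frac{p+b(q)}{r},t\big)$ with $r>0$ and $b$ closed, then $\alpha_F(a)=r\,\alpha_H\big(\frac{a+[b]}{r}\big)$.
\item[(c)] Let $(\psi_t)_{t\in\Sone}$ be a loop in $\cG$ with $\partial_t\psi_t=X_{P_t}\circ\psi_t$, where $P\in C_c^\infty(N)$. If $F_t=H_t\circ\psi_t^{-1}+P_t$, then $\alpha_F=\alpha_H$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply \eqref{finite} to $F\circ T_\beta$ and $H\circ T_\beta$ and let $k\to\infty$. In (b) and (c) we may assume, by uniform approximation, that $H$ is smooth.

(b) Put $S_rH(q,p,t)=rH(q,p/r,t)$. The map $p\mapsto rp$ carries the trajectories of $H$ to those of $S_rH$ and multiplies their actions by $r$. By (iii), the continuous function $r\mapsto\ell_k(S_rH)/r$ has nowhere dense image, so it is constant. Thus $\ell_k\circ S_r=r\ell_k$. It remains to note that $F\circ T_\beta=S_r(H\circ T_{(\beta+b)/r})$.

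(c) Conjugating by $T_\beta$, we may take $\beta=0$. The flow of $F$ is $\psi_t\phi_H^t\psi_0^{-1}$, so $\phi_F^k=\psi_0\phi_H^k\psi_0^{-1}$. By (i), $|\ell(\phi_F^k)-\ell(\phi_H^k)|\leq\ell(\psi_0)+\ell(\psi_0^{-1})$. Divide by $k$.
\end{proof}

By (a) and (b), $|\alpha_H(a+[b])-\alpha_H(a)|\leq\|\partial_pH\|_\infty\|b\|_\infty$. So $\alpha_H$ is Lipschitz for $H\in C_c^2(N)$.

As in \cite{MVZ}, Hamiltonians without compact support are handled by a cut-off. When the flow is geometrically bounded, one cut-off serves for all iterates, and the definition reads
\[
\alpha_H([\beta]):=\alpha_{\chi H}([\beta]),\qquad \chi\in C_c^\infty(N),\quad \chi=1\text{ near }K_\beta(H).
\]
Since $K_\beta(\chi H)=K_\beta(H)$, property (a) shows that the value does not depend on $\chi$. A cut-off adapted to two representatives shows that it depends only on $[\beta]$.

\section{Subdifferential}

\begin{definition}[\cite{Clarke}]
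Let $f$ be a locally Lipschitz function on a finite-dimensional vector space. Its \emph{Clarke subdifferential} $\partial_cf(a)$ is the convex hull of the limits of $df(a_n)$, where $a_n\to a$ and $f$ is differentiable at each $a_n$.
\end{definition}

The other subdifferentials allowed in \cite[Section 3]{Vichery}, among them the homological one, are required there to be contained in $\partial_c$. It is therefore enough to treat $\partial_c$.

We shall have to vary the class $a$, whereas geometric boundedness concerns one graph at a time. Baire's theorem provides the necessary uniformity. The next lemma is immediate if the forward orbit of every compact set is bounded.

\begin{lemma}\label{uniform}
Let $H$ have geometrically bounded flow and let $a\in H^1(M;\R)$. There are a compact set $B\subset N$ and an open neighborhood $W$ of $a$ such that each class in $W$ has a representative $\beta$ with $K_\beta(H)\subset B$.
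\end{lemma}

\begin{proof}
Choose a representative $\beta_0$ of $a$ and an embedding $j\colon M\to\R^d$. For $v\in\R^d$, put $\beta_v=\beta_0+d\langle v,j\rangle$. The sets $\{v:K_{\beta_v}(H)\subset\{|p|\leq n\}\}$, $n\geq1$, are closed and cover $\R^d$. So one of them contains a nonempty open set $V$. Let $B=\{|p|\leq n\}$ for this $n$.

The map $(q,v)\mapsto\beta_v(q)$ is a submersion onto $T^*M$, so the image $U$ of $M\times V$ is open. Trajectories starting in $U$ stay in $B$. Since $U$ contains the graph of a representative of $a$, it contains the graph of a representative of each nearby class.
\end{proof}

\section{Invariant measures}

\begin{definition}
Let $m$ be a compactly supported $\phi_H^1$-invariant probability measure on $T^*M$. Its \emph{suspension} is the measure $\widehat m$ on $N$ given by
\[
\int f\,d\widehat m=\int_0^1\!\!\int f(\phi_H^t(x),t)\,dm(x)\,dt .
\]
Its \emph{rotation vector} $\rho(m)\in H^1(M;\R)^*$ and its \emph{action} are defined by
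\[
\langle\rho(m),[b]\rangle=\int b(X_H)\,d\widehat m,\qquad
\cA(m)=\int\big(H-\theta(X_H)\big)\,d\widehat m .
\]
\end{definition}

We write $D_HG=\partial_tG+dG_t(X_H)$ for the derivative of a function $G$ on $N$ along the vector field $\partial_t+X_H$. The following criterion is classical. For the passage from $N$ to $T^*M$ we follow \cite[Section 4]{Polterovich}.

\begin{lemma}\label{invariance}
Let $H\in C_c^2(N)$. Let $\nu$ be a compactly supported probability measure on $N$ with $\int D_HG\,d\nu=0$ for all $G\in C_c^\infty(N)$. Then $\nu$ is invariant under the flow $g_\tau$ of $\partial_t+X_H$, and $\nu=\widehat m$ for a compactly supported $\phi_H^1$-invariant probability measure $m$.
\end{lemma}

\begin{proof}
By approximation the hypothesis holds for all $G\in C_c^1(N)$. As $g_\tau$ is $C^1$, we get
\[
\frac{d}{d\tau}\int G\circ g_\tau\,d\nu=\int D_H(G\circ g_\tau)\,d\nu=0,
\]
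so $\nu$ is invariant. Lift $\nu$ by the covering $T^*M\times\R\to N$, $(x,t)\mapsto(\phi_H^t(x),t)$. The flow $g_\tau$ lifts to the translation in $t$. Hence the lifted measure is $m\otimes dt$ for a compactly supported probability measure $m$. It is invariant under the deck transformation $(x,t)\mapsto(\phi_H^1(x),t-1)$, so $m$ is $\phi_H^1$-invariant.
\end{proof}

\section{Existence of invariant measures with prescribed rotation vector and action}

By Lemma \ref{invariance}, we are looking for a compactly supported probability measure $\nu$ on $N$ such that
\begin{equation}\label{goal}
\int\Big(s\big(H-\theta(X_H)\big)+b(X_H)+D_HG\Big)\,d\nu
= s\big(\alpha_H(a)-\langle\eta,a\rangle\big)+\langle\eta,[b]\rangle
\end{equation}
for all $s\in\R$, all closed $1$-forms $b$ on $M$ and all $G\in C_c^\infty(N)$.

\begin{prop}\label{key}
Let $H\in C_c^2(N)$. Suppose that $\alpha_H$ is differentiable at $a=[\beta]$, with differential $\eta$. Then some probability measure $\nu$ on $K=K_\beta(H)$ satisfies \eqref{goal}.
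\end{prop}

\begin{proof}
For $u=(s,b,G)$, let $f_u\in C^0(K)$ be the integrand in \eqref{goal} and let $\Lambda(u)$ be the right-hand side. Both are linear in $u$. We claim that
\begin{equation}\label{domination}
\Lambda(u)\leq\max_Kf_u .
\end{equation}

For fixed $t$, let $\psi_t^\eps$ be the time-$\eps$ map of the autonomous Hamiltonian $G_t$. By variation of constants, the loop $t\mapsto\psi_t^\eps$ is generated by $P_t^\eps=\int_0^\eps(\partial_tG_t)\circ\psi_t^{-\sigma}\,d\sigma$. For small $\eps$, set
\[
H_t^\eps=H_t\circ\psi_t^{-\eps}+P_t^\eps,\qquad
F^\eps(q,p,t)=(1+\eps s)\,H^\eps\Big(q,\frac{p+\eps b(q)}{1+\eps s},t\Big).
\]
We have $-dH_t(X_{G_t})=dG_t(X_{H_t})$ and $\langle b-sp,\partial_pH\rangle=b(X_H)-s\,\theta(X_H)$. So the chain rule gives
\[
F^\eps=H+\eps f_u+o(\eps)\qquad\text{uniformly on }K .
\]
On the other hand, by Proposition \ref{properties} (b) and (c),
\[
\alpha_{F^\eps}(a)=(1+\eps s)\,\alpha_H\Big(\frac{a+\eps[b]}{1+\eps s}\Big)
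=\alpha_H(a)+\eps\Lambda(u)+o(\eps).
\]
Insert these two expansions in Proposition \ref{properties} (a), divide by $\eps>0$ and let $\eps\to0$. This proves \eqref{domination}.

Applied to $u$ and $-u$, inequality \eqref{domination} shows that $\Lambda(u)=0$ whenever $f_u=0$. Hence $f_u\mapsto\Lambda(u)$ is a well-defined linear form on a subspace of $C^0(K)$, bounded above by the sublinear functional $\max_K$. By the Hahn--Banach theorem it extends to a linear form $\nu\leq\max_K$ on $C^0(K)$. Then $\min_Kf\leq\nu(f)\leq\max_Kf$ for every $f$, so $\nu$ is a probability measure by the Riesz theorem.
\end{proof}

\begin{thm}\label{main}
Suppose that $H\in C^2(N)$ has geometrically bounded flow. Then $\alpha_H$ is locally Lipschitz, and for every $a\in H^1(M;\R)$ and $\eta\in\partial_c\alpha_H(a)$ there is a compactly supported $\phi_H^1$-invariant probability measure $m$ with $\rho(m)=\eta$ and $\cA(m)=\alpha_H(a)-\langle\eta,a\rangle$. If $H$ is autonomous, $m$ can be chosen invariant under every $\phi_H^t$.
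\end{thm}

\begin{proof}
Take $B$ and $W$ from Lemma \ref{uniform}, and $\chi\in C_c^\infty(N)$ equal to $1$ near $B$. On $W$ we have $\alpha_H=\alpha_{\chi H}$, which is Lipschitz.

Consider the set of pairs $(a',\eta')\in W\times H^1(M;\R)^*$ for which \eqref{goal} is solved by a probability measure on $B$. By Proposition \ref{key} applied to $\chi H$, it contains $(a',d\alpha_H(a'))$ at each point of differentiability $a'\in W$. It is closed in $W\times H^1(M;\R)^*$, because $\alpha_H$ is continuous and the probability measures on $B$ form a weakly compact set. Its fiber over $a$ is convex, because \eqref{goal} is affine in $(\nu,\eta)$. This fiber therefore contains $\partial_c\alpha_H(a)$.

So let $\nu$ be a probability measure on $B$ solving \eqref{goal} for $(a,\eta)$. Taking $s=0$ and $b=0$, we see that Lemma \ref{invariance} applies to $\chi H$ and $\nu$. The support of $\nu$ is then a union of trajectories of $\chi H$ lying in $B$, and these are trajectories of $H$. Thus $\nu=\widehat m$ with $m$ invariant under $\phi_H^1$. The terms in $b$ and in $s$ of \eqref{goal} give $\rho(m)$ and $\cA(m)$.

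If $H$ is autonomous, replace $m$ by the projection of $\nu$ to $T^*M$. This measure is invariant under every $\phi_H^\tau$, since $g_\tau(x,t)=(\phi_H^\tau(x),t+\tau)$ on the support of $\nu$. It has the same rotation vector and action, since the integrands defining them do not depend on $t$.
\end{proof}

\begin{rem}
The argument also locates the measure. If $\alpha_H$ is differentiable at $a$ and $\beta$ is any representative of $a$, take $\chi=1$ near $B\cup K_\beta(H)$. Proposition \ref{key} then gives a measure $m$ whose suspension is carried by $K_\beta(H)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bisgaard} M.~R. Bisgaard, \emph{Mather theory and symplectic rigidity}, J. Mod. Dyn. \textbf{15} (2019); arXiv:1804.10534.

\bibitem{Clarke} F.~H. Clarke, \emph{Optimization and nonsmooth analysis}, Wiley, New York, 1983.

\bibitem{EG} L.~C. Evans and D. Gomes, \emph{Linear programming interpretations of Mather's variational principle}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 693--702.

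\bibitem{IMT} H. Ishii, H. Mitake and H.~V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: The problem on a torus}, J. Math. Pures Appl. \textbf{108} (2017), 125--149.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity \textbf{9} (1996), 273--310.

\bibitem{Mather} J.~N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{MVZ} A. Monzner, N. Vichery and F. Zapolsky, \emph{Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. \textbf{6} (2012), 205--249. Section numbers refer to arXiv:1111.0287.

\bibitem{Oh} Y.-G. Oh, \emph{Symplectic topology as the geometry of action functional. I}, J. Differential Geom. \textbf{46} (1997), 499--577.

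\bibitem{Polterovich} L. Polterovich, \emph{Symplectic intersections and invariant measures}, arXiv:1309.6408.

\bibitem{Sullivan} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Vichery} N. Vichery, \emph{Spectral invariants towards a non-convex Aubry--Mather theory}, arXiv:1403.2058.

\bibitem{Vgf} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem{Vhom} C. Viterbo, \emph{Symplectic homogenization}, J. \'Ec. polytech. Math. \textbf{10} (2023); arXiv:0801.0206.

\bibitem{Vnc} C. Viterbo, \emph{Non-convex Mather's theory and the Conley conjecture on the cotangent bundle of the torus}, arXiv:1807.09461.

\end{thebibliography}

\end{document}
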